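\documentclass[11pt]{article}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{xspace}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newtheorem{definition}{Definition}

\algtext*{EndWhile}
\algtext*{EndFor}

\newcommand{\pfkmd}{\textsc{Pairwise Fair $k$-Median}\xspace}
\newcommand{\Add}{\textsc{Add}\xspace}
\newcommand{\Open}{\textsc{Open}\xspace}

\title{A Greedy Approximation for Pairwise Fair $k$-Median Clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $k$-median clustering of points that come from $\ell\ge 2$ disjoint groups, under the requirement that no group outnumber another by more than a given integer factor $t$ inside any cluster. Bandyapadhyay, Chlamt\'a\v{c}, Friggstad, Jamshidian, Makarychev, and Vakilian obtained a polynomial-time $O(k^2\cdot\ell\cdot t)$-approximation that meets this requirement exactly. We give a short proof of their theorem, with the smaller ratio $O(k\cdot\ell\cdot t)$. After one call to an ordinary $k$-median approximation, the algorithm links the centers in order of increasing distance and applies two greedy rules. It is deterministic, and it uses no linear program, flow computation, tree embedding theorem, or dynamic program. The analysis consists of one triangle-inequality estimate and two counting arguments.
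\end{abstract}

\section{Introduction}\label{sec:intro}

A clustering algorithm partitions data so that each item is close to the center of its part. Under the $k$-median objective, it chooses $k$ centers and pays the sum of the distances from the items to their centers. This objective ignores who the items represent, so a cheap solution may leave a demographic group out of some clusters entirely.

Chierichetti et al.~\cite{CKLV} proposed to prevent this by bounding the ratio of two groups within every cluster by an integer $t$. They obtained an $O(t)$-approximation for $k$-median by first cutting the input into small balanced sets, called \emph{fairlets}. For more groups, B\"ohm et al.~\cite{BFLS} gave a constant factor when every cluster must contain the groups in equal numbers. Bera et al.~\cite{BCFN} and Bercea et al.~\cite{BGK} bounded the share of each group in a cluster instead, and achieved constant factors while violating these bounds by a small additive amount. Dai et al.~\cite{DMV} avoided the violation with ratio $O(\log k)$, in time $n^{O(\ell)}$ for $n$ points and $\ell$ groups. Our subject is the following multi-group form of the ratio constraint.

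\begin{definition}[\pfkmd]
The input consists of a finite metric space $(\Omega,d)$, a set $P$ of $n$ points located in $\Omega$, a partition of $P$ into groups $P_1,\dots,P_\ell$, and integers $k,t\ge1$. A set $X\subseteq P$ is \emph{balanced} if $|X\cap P_a|\le t\cdot|X\cap P_b|$ for all $a,b$. An assignment $\sigma:P\to\Omega$ is \emph{fair} if every cluster $\sigma^{-1}(c)$ is balanced. We seek a fair assignment that uses at most $k$ centers and minimizes $cost(\sigma)=\sum_{p\in P}d(p,\sigma(p))$.
\end{definition}

Bandyapadhyay, Fomin, and Simonov~\cite{BFS} approximated this problem within a constant factor in time exponential in $k$. The first polynomial-time approximation for general $\ell$ and $t$ with no violation is due to Bandyapadhyay et al.~\cite{BCFJMV}, and has ratio $O(k^2\cdot\ell\cdot t)$. After fixing the centers, their algorithm guesses a distance, solves a linear program, rounds it to a nearly fair assignment by a flow computation, and repairs what remains. Recently, Vakilian~\cite{Vak} obtained a randomized algorithm with expected ratio $O(\log k)$, which also allows non-integer $t$. It embeds the centers into a random tree~\cite{FRT}, minimizes a surrogate cost by dynamic programming, converts the result into fair cluster sizes in a top-down pass, and solves a transportation problem.

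\paragraph{Our Contributions.} We show that the main theorem of~\cite{BCFJMV} follows from a greedy algorithm, and we save a factor of $k$ along the way.

\begin{theorem}\label{thm:main}
\pfkmd has a deterministic polynomial-time $O(k\cdot\ell\cdot t)$-approximation algorithm.
\end{theorem}

The ratio is weaker than that of~\cite{Vak}; the contribution is the simplicity of the proof. The only result we use without proof is a constant-factor approximation for $k$-median with no fairness constraint, which both earlier proofs also use.

The algorithm sends each point to its nearest center and then raises a threshold $r$, linking any two centers within distance $r$. Inside each connected component it builds fairlets by two rules: add a point to a fairlet with room for it, or open a new fairlet. If neither rule applies and points are left over, then one group of the component outnumbers another by more than a factor $t$. Every fair assignment must therefore move a proportional number of points into or out of the component, each over a distance greater than $r$. On the other hand, the number of points that the algorithm has yet to move is proportional to the number left over. Integrating this comparison over $r$ proves the theorem.

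The two rules are adapted from the two cases of the repair procedure in~\cite{BCFJMV}. There, the repair is run at a single guessed distance, and the linear program and its rounding are needed to leave it little to do. Our observation is that running the repair at all distances, smallest first, makes those stages unnecessary.

\subparagraph*{Other Related Work.} The reduction to fixed centers in Step~1 is standard~\cite{BCFN,BGK,DMV,BCFJMV}, and the order in which we link centers is that of Kruskal's algorithm~\cite{Kru}. Backurs et al.~\cite{BIOSVW} built two-group fairlets along a hierarchy, working top-down in a random tree. Both~\cite{BIOSVW} and~\cite{Vak} bound the optimum from below by the number of points that must cross the boundary of a set in the hierarchy, and Lemma~\ref{lem:stuck} is a bound of this kind. The number of fairlets in a component plays the role of the integer lower bounds of~\cite{BCFJMV} and of the additive ``bases'' of~\cite{Vak}, although we never optimize over it.

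\section{The Approximation Algorithm}\label{sec:approx}

This section proves Theorem~\ref{thm:main} for all $t\ge1$. We present the algorithm in three steps, analyze each step as it is introduced, and collect the steps in Algorithm~\ref{alg:main}.

\begin{observation}\label{obs:union}
A disjoint union of balanced sets is balanced.
\end{observation}
\begin{proof}
For each pair $a,b$, add up the inequalities of the individual sets.
\end{proof}

In particular, a solution exists exactly when $P$ is balanced, and we assume that it is. Let $\sigma^*$ be an optimal solution and let $OPT=cost(\sigma^*)$.

\subsection{Step 1: Choosing the centers}

For an absolute constant $\alpha$, there is a deterministic polynomial-time algorithm that finds a set $F\subseteq\Omega$ of at most $k$ centers for which $\sum_{p\in P}d(p,F)$ is at most $\alpha$ times the minimum over all such sets~\cite{AGKMMP}. We run it. For $x\in\Omega$, let $h(x)$ be a center of $F$ nearest to $x$, with ties broken in a fixed way. We call $h(p)$ the \emph{home} of $p$. As $\sigma^*$ also uses at most $k$ centers,
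\begin{equation}\label{eq:home}
\sum_{p\in P}d(p,h(p))\le\alpha\cdot OPT.
\end{equation}

\begin{lemma}\label{lem:gamma}
Some fair assignment $\gamma:P\to F$ satisfies $\sum_{p\in P}d(h(p),\gamma(p))\le 2(\alpha+1)\cdot OPT$.
\end{lemma}
\begin{proof}
Set $\gamma(p)=h(\sigma^*(p))$. Each cluster of $\gamma$ is a union of clusters of $\sigma^*$, so $\gamma$ is fair by Observation~\ref{obs:union}. Write $c=\sigma^*(p)$. Since $h(c)$ is at least as close to $c$ as $h(p)$ is,
\[
d(h(p),\gamma(p))\le d(h(p),c)+d(c,h(c))\le 2\,d(h(p),c)\le 2\,d(p,h(p))+2\,d(p,c).
\]
Sum over $p$ and apply~\eqref{eq:home}.
\end{proof}

The assignment $\gamma$ appears only in the analysis. For $r\ge0$, let $N(r)$ be the number of points $p$ with $d(h(p),\gamma(p))>r$.

\subsection{Step 2: Building fairlets greedily}

Let $G_r$ be the graph on $F$ in which two centers are adjacent if their distance is at most $r$. For $S\subseteq F$, let $P(S)$ be the set of points whose home is in $S$.

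We maintain disjoint sets of points called \emph{fairlets}, each located at a center of $F$. A center may hold many fairlets, and a fairlet never changes its location. A point in no fairlet is \emph{free}. The points with which a fairlet is created are \emph{locked} and stay in it forever. Initially there are no fairlets, so all points are free and unlocked.

There is one \emph{phase} for each value $r\in\{d(c,c'):c,c'\in F\}$, in increasing order, starting with $r=0$. In phase $r$, we apply the following rules to the connected components $S$ of $G_r$, in any order, until neither rule applies to any component.

\begin{itemize}
\item \Add: Put a free point of $P(S)$ into a fairlet located in $S$ that has fewer than $t$ points of its group.
\item \Open: Suppose that $P(S)$ contains a free point, and that it contains an unlocked point of every group. Choose one unlocked point of $P(S)$ from each group, taking a free one whenever that group has one in $P(S)$. Remove the chosen points from their fairlets, if any, and lock them into a new fairlet located at any center of $S$.
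\end{itemize}

We say that \Add \emph{places} one point and that \Open places $\ell$ points. No point ever becomes free again, and each application of a rule uses up a free point. Hence there are at most $n$ applications over at most $k^2$ phases, and the step takes polynomial time.

\medskip
\noindent\textbf{Invariant:} Every fairlet has between $1$ and $t$ points of each group, exactly one of which is locked. For every current component $S$, the fairlets located in $S$ partition the non-free points of $P(S)$.
\medskip

The invariant is preserved because \Add respects the bound $t$, \Open removes only unlocked points, both rules act within one component, and components only merge as $r$ grows.

We measure the unfinished work by the potential
\[
U=\sum_{S}u(S),\qquad\text{where}\quad u(S)=\max_{1\le a\le\ell}\ \bigl|\{p\in P(S)\cap P_a: p\text{ is free}\}\bigr|
\]
and $S$ ranges over the current components. For any real $r\ge0$, \emph{time $r$} is the end of the last phase whose value is at most $r$. At that moment the current components are those of $G_r$, and no rule applies. Let $U(r)$ be the potential at time $r$.

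\begin{lemma}\label{lem:stuck}
For every $r\ge0$, we have $U(r)\le(t+1)\cdot N(r)$.
\end{lemma}
\begin{proof}
Fix a component $S$ at time $r$, and let $X=P(S)$ and $Y=\gamma^{-1}(S)$. We claim that
\begin{equation}\label{eq:cut}
u(S)\le|X\setminus Y|+t\cdot|Y\setminus X|.
\end{equation}
We may assume $u(S)>0$. Let $P_a$ be a group with $u(S)$ free points in $X$, and let $m$ be the number of fairlets located in $S$. Since \Add does not apply, each of these fairlets has $t$ points of $P_a$, so $|X\cap P_a|=tm+u(S)$. Since \Open does not apply, some group $P_b$ has only locked points in $X$, so $|X\cap P_b|=m$. The set $Y$ is balanced by Observation~\ref{obs:union}. Therefore
\[
tm+u(S)-|X\setminus Y|\ \le\ |Y\cap P_a|\ \le\ t\cdot|Y\cap P_b|\ \le\ t\cdot\bigl(m+|Y\setminus X|\bigr),
\]
which gives~\eqref{eq:cut}.

Now sum~\eqref{eq:cut} over all components. A point $p$ contributes $1+t$ to the right-hand side if $h(p)$ and $\gamma(p)$ lie in different components of $G_r$, and nothing otherwise. In the first case $d(h(p),\gamma(p))>r$, so there are at most $N(r)$ such points.
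\end{proof}

\begin{lemma}\label{lem:work}
For every $r\ge0$, at most $2\ell\cdot U(r)$ points are placed after time $r$.
\end{lemma}
\begin{proof}
At time $r$ there are at most $\ell\cdot U(r)$ free points, and only these can later be placed by \Add. It remains to show that \Open is applied at most $U(r)$ more times. Merging components does not increase $U$, since a maximum of sums is at most the sum of the maxima. Neither does \Add. Applying \Open to $S$ uses up one free point from every group that has one in $P(S)$, so it lowers $u(S)$, and hence $U$, by one. As $U$ is never negative, the bound follows.
\end{proof}

\subsection{Step 3: Reading off the assignment}

In the last phase, $r$ is the diameter of $F$, so $N(r)=0$. By Lemma~\ref{lem:stuck}, no point is free at the end. We output the assignment $\sigma:P\to F$ that sends each point to the location of its fairlet.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
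The invariant makes every fairlet balanced, so $\sigma$ is fair by Observation~\ref{obs:union}. It uses at most $k$ centers and is computed in polynomial time.

To bound its cost, let $r_p$ be the value of the phase in which $p$ is placed for the last time. Then $h(p)$ and $\sigma(p)$ lie in one component of $G_{r_p}$. They are joined there by a path of at most $k-1$ edges, so $d(h(p),\sigma(p))\le(k-1)\cdot r_p$. A point with $r_p>r$ is placed after time $r$, so Lemmas~\ref{lem:work} and~\ref{lem:stuck} give
\[
\sum_{p\in P}r_p=\int_0^\infty|\{p:r_p>r\}|\,dr\le 2\ell(t+1)\int_0^\infty N(r)\,dr=2\ell(t+1)\sum_{p\in P}d(h(p),\gamma(p)).
\]
Together with~\eqref{eq:home} and Lemma~\ref{lem:gamma}, this yields
\begin{align*}
cost(\sigma)&\le\sum_{p\in P}d(p,h(p))+(k-1)\sum_{p\in P}r_p\\
&\le\bigl(\alpha+4(\alpha+1)(k-1)\,\ell\,(t+1)\bigr)\cdot OPT=O(k\cdot\ell\cdot t)\cdot OPT.\qedhere
\end{align*}
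\end{proof}

\begin{algorithm}[ht]
\caption{Greedy approximation for \pfkmd.}\label{alg:main}
\begin{algorithmic}[1]
\State Compute centers $F$ by an $O(1)$-approximation for unconstrained $k$-median
\State Give each point a nearest center as its home, and mark all points free and unlocked
\For{each $r\in\{d(c,c'):c,c'\in F\}$, in increasing order}
  \While{\Add or \Open applies to some component of $G_r$}
    \State Apply it
  \EndWhile
\EndFor
\State \Return the assignment of each point to the location of its fairlet
\end{algorithmic}
\end{algorithm}

\end{document}
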